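# Robust Secretary Algorithms for Sparse Packing Integer Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how large the budget $B$ of a packing integer program must be for it to be solved online in the Byzantine secretary model, where randomly arriving columns are mixed with any number of adversarial ones. Earlier algorithms need $B$ to be polylogarithmic in the number $n$ of columns. For $d$ rows and at most $\Delta$ nonzeros per column, we show that a budget of $O(\Delta/\varepsilon^2+\Delta\log\log d/\varepsilon)$ suffices for a $(1-\varepsilon)$-approximation, and so does $O(\log d/\varepsilon^2)$. Neither bound depends on $n$, and no estimate of the optimum is needed.

We also show that the term $\Delta\log\log d/\varepsilon$ is necessary over a wide range of parameters. This determines the optimal budget for bounded sparsity. It also separates the Byzantine model from random order, where $O(\log(2\Delta)/\varepsilon^2)$ suffices for every $d$.

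## 1 Introduction

Many allocation problems have a huge number of resources, of which each request needs only a few. An edge in a $b$-matching uses two vertices, and an itinerary uses a handful of flights. Such problems are *packing integer programs* (PIPs)
$$\max\{\langle c,x\rangle \mid Ax\le B\cdot\mathbf 1,\ x\in\{0,1\}^n\},$$
where $c\ge0$ and $A\in[0,1]^{d\times n}$ has at most $\Delta$ nonzeros per column. (Unequal right-hand sides can be scaled down to their minimum $B\ge1$.) The *items* $(c_i,a_i)$ arrive one at a time, and each must be picked or rejected immediately.

When the order is uniformly random, only the sparsity matters. Kesselheim, Radke, Tönnis and Vöcking [KRTV14] obtain a $(1-\varepsilon)$-approximation with budget $O(\log(2\Delta)/\varepsilon^2)$, however large $n$ and $d$ are.

The *Byzantine secretary* model [BGSZ20] tests whether such guarantees survive outliers. An adversary chooses *green* items $\mathcal G$, *red* items, and arrival times in $[0,1]$ for the red items. Each green item then receives an independent uniform arrival time. The algorithm sees times but not colors. Let $\mathrm{OPT}(S)$ be the LP optimum on a set $S$ of items. The benchmark is
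$$\mathrm{OPT}:=\mathrm{OPT}(\mathcal G\setminus g_{\max}),$$
where $g_{\max}$ is the most valuable green item, whose removal is unavoidable [BGSZ20]. An algorithm is *$\rho$-competitive* if it is always feasible and has expected value at least $\rho\cdot\mathrm{OPT}$.

The main theorem of Argue, Gupta, Molinaro and Singla [AGMS22] gives an $\Omega(1)$-competitive algorithm when $B$ is at least $\mathrm{poly}(\log n)$ and $\Omega(\log d\cdot\log\log n)$. Ghuge, Singla and Wang [GSW25] reach ratio $1-\varepsilon$, for a more general allocation problem, with budget $\varepsilon^{-2}\,\mathrm{poly}\log(nd/\varepsilon)$. Both bounds grow with $n$, and neither benefits from sparsity. This leads to the following question.

> *What budget does robustness really require? Is it, as in random order, independent of the size of the program?*

### 1.1 Our Results

Logarithms are base 2 and $d\ge4$. The symbols $C$ and $c$ denote large and small absolute constants.

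**Algorithms.** We remove the dependence on $n$. For sparse programs we also reduce the dependence on $d$ exponentially.

**Theorem 1.1 (Robust Sparse PIPs).** *Let $\varepsilon\in(0,1)$ and $\kappa=\min\{\Delta,\log d\}$. There is a $(1-\varepsilon)$-competitive algorithm for PIPs in the Byzantine secretary model whenever*
$$B\ \ge\ C\left(\frac{\kappa}{\varepsilon^2}+\frac{\kappa}{\varepsilon}\log\Big(2+\frac{\log d}{\kappa}\Big)\right).$$

The algorithm is given only $d,B,\Delta,\varepsilon$, and only the green columns need to be sparse. Even for dense programs the budget is $O(\log d/\varepsilon^2)$, which is the optimal order in the random-order model [AWY14].

If $g_{\max}$ is worth at most $\varepsilon\,\mathrm{OPT}(\mathcal G)$, the theorem gives expected value $(1-2\varepsilon)\mathrm{OPT}(\mathcal G)$. The refined theorem of [AGMS22] for such smooth instances needs an estimate of the optimum, and it also loses the fraction of items that are red.

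**Lower Bounds.** The dependence on $d$ cannot be removed, and the dependence on $\Delta$ is linear rather than logarithmic.

**Theorem 1.2 (Necessary Budget).** *The following hold even for $0/1$ matrices and algorithms that know $n$.*

1. *For $\varepsilon\le\frac1{10}$, a $(1-\varepsilon)$-competitive algorithm requires*
$$B\ \ge\ \frac{c\Delta}{\varepsilon}\,\log\frac{c\,\varepsilon^2\log d}{\Delta\log\log d}.$$
2. *For every $\rho\in(0,1)$ there is $c_\rho>0$ such that a $\rho$-competitive algorithm requires*
$$B\ \ge\ c_\rho\Delta\,\log\frac{c_\rho\log d}{\Delta\log\log d}.$$

**Corollary 1.3 (Optimal Budgets).**

1. *For bounded $\Delta$, all $d$, and all $\varepsilon\le c$, the budget needed for ratio $1-\varepsilon$ is*
$$\Theta\Big(\frac1{\varepsilon^2}+\frac{\log\log d}{\varepsilon}\Big).$$
2. *Fix a ratio $\rho\in(0,1)$ and let $d$ be large. For $\Delta\le\log d/(\log\log d)^2$, the budget needed is $\Theta\big(\Delta\log\frac{\log d}{\Delta}\big)$. In particular, it is $\Theta(\Delta\log\log d)$ for $\Delta\le(\log d)^{0.99}$.*

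Two gaps remain. For constant ratios and larger $\Delta$, our bounds differ by a factor $O(\log\log d)$. For unbounded $\Delta$, we do not know whether the term $\kappa/\varepsilon^2$ can be lowered to $\log(2\Delta)/\varepsilon^2$.

### 1.2 Our Techniques

**Pricing sparse programs.** As in [AD15, GM16, AGMS22, GSW25], we pick an item when its value covers the price of its resources. The right price for a row may lie at any of about $\log d$ scales, and multiplicative updates spend budget on every scale that they cross.

We instead price each row at its revenue divided by the square of its unused supply. When that supply runs out, the row searches over the scales and overshoots any given scale only $O(\log\log d)$ times. The price rule resembles the polynomial potentials used in online learning [AB09]. The search is related to the cautious search of [KL03] and the robust binary search of [AGMS22].

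**Removing $n$.** Earlier work bounds the red values by picking a uniformly random item, which brings in a factor $n$. We use a random observation window and a random offset from the value seen there, a device from the single-item algorithms of [BGSZ20, AGMS22]. Our windows shrink geometrically toward time 0. Either this procedure already earns $\mathrm{OPT}$ in expectation, or everything after a short prefix is worth at most $\mathrm{poly}(dB)\cdot\mathrm{OPT}$.

**The lower bound.** On each row, cheap red items climb toward the hidden value level of a green item. The row receives many more than $B$ red items, and for a $q$ fraction of the time the green item looks like the next one. Using a posterior-quantile scheme in the spirit of [Hor63], we arrange this while leaking only $O(qB+1)$ bits about the level. About $\log\log d$ bits are available, so $q\approx(\log\log d)/B$. A green item can be hidden on any of its $\Delta$ rows, so the loss is about $\Delta q$.

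### 1.3 Further Related Work

Kleinberg [Kle05] showed that $1-\Theta(1/\sqrt B)$ is the optimal ratio for a cardinality constraint in random order. In the Byzantine model, Bradac, Gupta, Singla and Zuzic [BGSZ20] obtain ratio $1-\varepsilon$ for one knapsack of size $\mathrm{poly}(\varepsilon^{-1}\log n)$. Doubly logarithmic factors already appear in their $O((\log\log n)^2)$-approximation for partition matroids. Other mixtures of random and adversarial arrivals are studied in [KM20, GKRS20].

## 2 Sparse Byzantine Packing Integer Programs

To treat sparse and dense programs together, we partition the rows into known *blocks*. An item *touches* a block if it has a nonzero entry there. In this section, $\Delta$ bounds the number of blocks touched by a green item.

**Theorem 2.1.** *Suppose every block has at most $g$ rows, $1/\varepsilon\ge8$ is an even integer, and*
$$B\ge C\left(\frac{\Delta+\log g}{\varepsilon^2}+\frac\Delta\varepsilon\log\Big(2+\frac{\log d}\Delta\Big)\right).\tag{1}$$
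*Then there is a $(1-O(\varepsilon))$-competitive algorithm.*

Theorem 1.1 follows after rescaling $\varepsilon$. Use singleton blocks if the sparsity is at most $\log d$, and a single block otherwise.

### 2.1 Algorithm Outline

Let $N$ be the least power of two with $N\ge32dB$, and set
$$T=(1-3\varepsilon)B,\qquad L=\frac{8\log N}{\varepsilon},\qquad h=\log\Big(2+\frac L\Delta\Big).$$
By (1),
$$\Delta h=O\Big(\Delta\log\tfrac1\varepsilon+\Delta\log\big(2+\tfrac{\log d}\Delta\big)+\log B\Big)=O(\varepsilon B).\tag{2}$$

We may assume $\mathrm{OPT}>0$. Let $x^*$ be a fractional solution attaining it, and call $w_i=c_ix_i^*$ the *weight* of item $i$. Write $t_i$ for its arrival time. The function $\mathrm{OPT}(\cdot)$ is monotone and subadditive, and $\mathrm{OPT}(S)$ is at least the weight of $S$. For a set of green items of total weight $w$,
$$\Pr[\text{a given window of length }s\text{ receives weight}\ge sw/2\text{ from the set}]\ \ge\ s/2,\tag{3}$$
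because the weight received is at most $w$ and has mean $sw$.

Let $\mathcal R_{\ge t}$ denote the red items arriving at time $t$ or later. We first reduce to the following instances.

**Assumption 2.2 (Tame Instance).** $\mathrm{OPT}+\mathrm{OPT}(\{g_{\max}\}\cup\mathcal R_{\ge1/N})\le N^5\,\mathrm{OPT}$.

**Lemma 2.3 (Reduction to Tame Instances).** *There is a procedure that uses at most 2 units of each row and has expected value at least $\mathrm{OPT}$ on every instance that is not tame.*

The proof is in Appendix B. We run this procedure alongside the main algorithm and take every item that either one picks. Neither looks at the other's decisions. It therefore suffices for the main algorithm to use at most $B-2$ of each row on every instance, and to get good value on tame instances.

In §2.2 we price a single resource against arbitrary demand. In §2.3 we give each block such a seller, and in §2.4 we bound the value.

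### 2.2 Algorithm for a Single Resource

A *seller* has its own clock and posts a per-unit price $p\in(0,\infty]$. At arbitrary moments when $p<\infty$, it makes sales of size $a\in[0,1]$, each earning $pa$. It is given a number $R_0>0$, and $R$ always denotes $R_0$ plus the revenue so far.

> **Algorithm 1: Seller$(R_0)$.** Cut the *levels* $1,\dots,L$ into at most $\Delta$ *segments*, each of at most $\lceil L/\Delta\rceil$ consecutive levels. Then alternate between two phases.
>
> 1. *Selling phase.* Set $y=4$, and let $y$ grow at rate 1. Post the price $R/y^2$. A sale of size $a$ decreases $y$ by $a$. The phase ends as soon as $y<2$.
> 2. *Probing phase.* This lasts 6 time units. Post the price $2^\ell R_0$, where $\ell$ is the top level of the lowest remaining segment, or $\infty$ if none remains. Whenever the volume sold at the current price in this phase reaches 1, delete that segment. At the end of the phase, split the lowest remaining segment into two nearly equal segments, unless it is a single level.

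**Lemma 2.4.** *Stop the seller at any clock time $t$, after any sequence of sales with total revenue $\mathrm{Rev}$.*

1. *The volume sold is at most $t+6\Delta$.*
2. *For every $0\le v\le2^LR_0$,*
$$\int_0^t\min\{p,v\}\ \le\ \mathrm{Rev}+O\Big(\sqrt{v(R_0+\mathrm{Rev})}+hv\Big).$$

*Proof.* Suppose $P$ probing phases have been completed. Then there are at most $P+1$ phases of each kind, and at most $\Delta+P$ deletions. Since $y\ge1$ always, a selling phase sells at most its duration plus 3. In probing phases, each deletion accounts for volume less than 2, and each phase for less than 1 more. The total is at most
$$(t-6P)+3(P+1)+2(\Delta+P)+(P+1)\le t+6\Delta.$$
For the second claim, put $\bar R=R_0+\mathrm{Rev}$. We treat the two kinds of phases separately.

**Selling phases.** Consider the potential
$$\Phi(y,R)=\int_y^\infty\min\{R/z^2,v\}\,dz,\qquad 0\le\Phi(y,R)\le\Phi(0,R)=2\sqrt{vR}.$$
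As time passes in a selling phase, $\Phi$ falls at rate $\min\{p,v\}$. So it suffices to bound its initial value plus its increases. Resetting $y$ to 4 does not increase $\Phi$.

Raising $R$ to $R'$ increases $\Phi$ by at most $\Phi(0,R')-\Phi(0,R)$. Over both kinds of phases, these increases and the initial value sum to at most $2\sqrt{v\bar R}$.

It remains to account for the drop in $y$ at a sale of size $a$, made at $y\ge2$ and price $p=R/y^2$. We apply this drop before updating $R$ to $R'=R+ap\le5R/4$. If $p\ge v$, the increase is at most $av\le ap$. Otherwise $1/y\le\sqrt{v/R}$, and the increase is at most
$$\frac{aR}{(y-1)^2}\le ap\Big(1+\frac6y\Big)\le ap+6\sqrt v\,\frac{R'-R}{\sqrt R}\le ap+18\sqrt v\,\big(\sqrt{R'}-\sqrt R\big).$$
Summing, the selling phases contribute at most $\mathrm{Rev}+20\sqrt{v\bar R}$.

**Probing phases.** Every completed selling phase multiplies $R$ by at least $17/16$. Indeed, after its last sale made at $y>4$ (or at its start, if there is none) we have $y>3$. More than one unit is then sold at prices at least $R/16$.

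Fix $u\in(0,v)$, and let $\ell$ be the least level with $2^\ell R_0>u$. Consider a completed probing phase in which the price exceeds $u$ at some moment. Just before its final split, level $\ell$ has been deleted or lies in the lowest segment. There are two possibilities.

- Level $\ell$ lies in a segment of at least two levels, which is now halved. This happens $O(h)$ times.
- All levels below $\ell$ have been deleted. Then $R\ge2^{\ell-1}R_0>u/2$, since deleting level $\ell-1$ requires selling a unit at a price at least $2^{\ell-1}R_0$. (For $\ell=1$ the bound is trivial.) By the growth of $R$ between probing phases, this happens $O(1+\sqrt{\bar R/u})$ times.

Hence the probing time with $p>u$ is $O(h+\sqrt{\bar R/u})$. Integrating over $u\in(0,v)$ shows that the probing phases contribute $O(hv+\sqrt{v\bar R})$. ∎

### 2.3 A Robust Algorithm via Tracking the Scale

The *checkpoints* are the times $\varepsilon,2\varepsilon,\dots,1-\varepsilon$, and the *halves* are $[0,\frac12)$ and $[\frac12,1]$. Within a block $J$ we merge the rows using multiplicative weights, as in [AGMS22]. Let $\lambda_j=\exp(\varepsilon\cdot\text{usage of row }j\text{ so far in the current half})$. The current *size* of item $i$ in block $J$ is
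$$a_{iJ}=\frac{\sum_{j\in J}\lambda_ja_{ij}}{\sum_{j\in J}\lambda_j}\in[0,1].$$

> **Algorithm 2: SparseByzPIP.** Draw $\sigma$ uniformly from $[0,L)$. The *grid* is $\{2^{\sigma+zL}:z\in\mathbb Z\}$.
>
> 1. At checkpoint $t$, let $X_t$ be the LP optimum of the items that arrived in $[1/N,t)$. If $X_t>0$, round it down to a grid point $S_t$. Pick nothing until this first happens.
> 2. If $S_t$ is a new value or $t=\frac12$, start a fresh Seller$(S_t)$ for every block. Its clock runs $T$ times as fast as real time.
> 3. Pick an arriving item $i$ if $c_i\ge\sum_Jp_Ja_{iJ}$, where $p_J$ is the price of block $J$ and $\infty\cdot0=0$. In that case each block $J$ makes a sale of size $a_{iJ}$.

A *run* is the period from one start of the sellers to the next, or to time 1.

**Lemma 2.5 (Feasibility).** *Algorithm 2 always uses at most $B-2$ of each row.*

*Proof.* There are at most $1/\varepsilon$ runs, so each block sells volume at most $T+6\Delta/\varepsilon$. Picking item $i$ multiplies $\sum_{j\in J}\lambda_j$ by at most $1+(e^\varepsilon-1)a_{iJ}\le e^{\varepsilon(1+\varepsilon)a_{iJ}}$. This sum is at most $g$ at the start of each half. So the usage of a row is at most
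$$\frac{2\ln g}\varepsilon+(1+\varepsilon)\Big(T+\frac{6\Delta}\varepsilon\Big),$$
which is at most $B-2$ by (1). ∎

### 2.4 Analysis

Assume that the instance is tame, so that $X_t\le N^5\mathrm{OPT}$ always. With probability $1-\varepsilon$, no grid point lies in $(\mathrm{OPT}/N^3,\,N^5\mathrm{OPT}]$. Fix such a $\sigma$, and let $S^*$ be the largest grid point that is at most $\mathrm{OPT}/N^3$. Then
$$dS^*\le\mathrm{OPT}\le2^LS^*.$$
Call the algorithm *calibrated* at checkpoint $t$ if $S_t=S^*$. This holds whenever $X_t\ge\mathrm{OPT}/N^3$. Once it holds it continues to hold, because $X_t$ is nondecreasing.

Order the items of $\mathcal G\setminus g_{\max}$ so that $w_1\ge w_2\ge\cdots$, and let $k=\lceil\varepsilon B\rceil$. The next two lemmas cover all cases. Together with Lemmas 2.3 and 2.5, they prove Theorem 2.1.

**Lemma 2.6 (Spread-Out Optimum).** *If $\sum_{i>k}w_i\ge\varepsilon\,\mathrm{OPT}$, the expected value is at least $(1-O(\varepsilon))\mathrm{OPT}$.*

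*Proof.* **Calibration happens early.** Deal the items, in order, cyclically into $k$ groups. Each group has weight at least $\frac1k\sum_{i>k}w_i\ge\mathrm{OPT}/(2B)$. For a checkpoint $t$, the window $[1/N,t)$ has length at least $t/2$. By (3), each group independently puts weight at least $\varepsilon\,\mathrm{OPT}/(8B)\ge\mathrm{OPT}/N^3$ there with probability at least $t/4$. So, even given the arrival time of any one item,
$$\Pr[\text{not calibrated at }t]\le e^{-(k-1)t/4}\le e^{-\varepsilon Bt/8}.\tag{4}$$
At $t=r\varepsilon$ this is at most $e^{-r}$. Each green item therefore arrives before calibration with probability at most $2\varepsilon$. At $t=\frac12$ the bound (4) is at most $\varepsilon/\Delta$.

We analyze one run in each half $I=[u,u+\frac12)$. Restarting at the midpoint to control correlations follows [GSW25].

- For $u=0$, take the calibrated run of the first half, which may be empty.
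- For $u=\frac12$, take an imagined run that starts at time $\frac12$ with $R_0=S^*$ and lasts to the end. It is the real run whenever the algorithm is calibrated at $\frac12$.

In both cases, the state just before time $t$, including whether the run has started, depends only on the green arrivals in $[u,t)$.

**Revenue and utility.** Let $\mathrm{Val}$ be the value of the run and $\mathrm{Rev}=\sum_J\mathrm{Rev}_J\le\mathrm{Val}$ its revenue. Put $x=(1-4\varepsilon)x^*$. Define
$$f_i(t)=x_i\sum_J\min\{p_J(t)a_{iJ}(t),\,c_i\}$$
during the run, and $f_i(t)=0$ at other times. Let $F=\sum_if_i(t_i)$, and let $U$ be the sum of $c_ix_i$ over the green items arriving during the run. Each arriving item contributes $(c_i-\sum_Jp_Ja_{iJ})^+$ to $\mathrm{Val}-\mathrm{Rev}$. Hence
$$\mathrm{Val}\ge\mathrm{Rev}+U-F.\tag{5}$$

**Bounding $F$ in expectation.** Let
$$\xi_i(t)=\frac{\mathbf 1[t_i\notin[u,t)]}{1-(t-u)}.$$
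For fixed $t\in I$, these variables are independent, lie in $[0,2]$, and have mean 1. The state just before $t$ has the same law given $t_i=t$ as given $t_i\notin[u,t)$. Therefore
$$\mathbb E F=\int_I\mathbb E\sum_i\xi_i(t)f_i(t)\,dt.$$

Let $V_J=\sum_{i\text{ touches }J}c_ix_i$, so that $\sum_JV_J\le\Delta\,\mathrm{OPT}$. Let $A_J(t)=\max_{j\in J}\sum_i\xi_i(t)x_ia_{ij}$. During the run, block $J$ contributes to $\sum_i\xi_if_i$ at most
$$\min\{p_JA_J,2V_J\}\le\min\{p_JT,2V_J\}+2V_J(A_J/T-1)^+.$$
Each sum $Z$ in the definition of $A_J$ has independent terms in $[0,2]$ and mean at most $T-\varepsilon B$. For $\theta=\varepsilon/4$, this gives
$$\mathbb Ee^{\theta(Z-T)}\le e^{-\theta\varepsilon B+2\theta^2B}=e^{-\varepsilon^2B/8}.$$
Using $z^+\le e^{\theta z}/\theta$ and (1), we get
$$\mathbb E(A_J/T-1)^+\le\frac{4g\,e^{-\varepsilon^2B/8}}{\varepsilon T}\le\frac\varepsilon\Delta.$$
It follows that
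$$\mathbb EF\le\mathbb EQ+2\varepsilon\,\mathrm{OPT},\qquad\text{where}\quad Q:=\sum_J\int_{\text{run}}\min\{p_JT,2V_J\}\,dt\le\Delta\,\mathrm{OPT}.\tag{6}$$

**Bounding $Q$ by the revenue.** Apply Lemma 2.4 to block $J$ with $v=2V_J/T\le\mathrm{OPT}$, and sum over the blocks using Cauchy–Schwarz. In every outcome,
$$Q\le\mathrm{Rev}+O\left(\sqrt{\frac{\Delta\,\mathrm{OPT}}T\,(dS^*+\mathrm{Rev})}+\frac{\Delta h}T\mathrm{OPT}\right)\le\mathrm{Rev}+O(\varepsilon)(\mathrm{OPT}+\mathrm{Val}).$$
The last step uses $\Delta/T=O(\varepsilon^2)$ and (2). With $Y=U-F+Q$, inequality (5) now gives
$$(1+O(\varepsilon))\,\mathrm{Val}\ge Y-O(\varepsilon)\,\mathrm{OPT}.$$

By (6), $\mathbb EY\ge\mathbb EU-2\varepsilon\,\mathrm{OPT}$, and always $Y\le2\Delta\,\mathrm{OPT}$. The imagined run is the real one except with probability $\varepsilon/\Delta$. Discarding that event lowers $\mathbb EY$ by at most $2\varepsilon\,\mathrm{OPT}$. Finally, the two values of $\mathbb EU$ sum to at least $(1-2\varepsilon)(1-4\varepsilon)\mathrm{OPT}$. Adding the two halves proves the lemma. ∎

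**Lemma 2.7 (Concentrated Optimum).** *If $\sum_{i\le k}w_i\ge(1-\varepsilon)\mathrm{OPT}$, the expected value is at least $(1-O(\varepsilon))\mathrm{OPT}$.*

*Proof.* Let $H_0=\{i\le k:c_i\ge\mathrm{OPT}/B\}$. Its total value is at least $(1-3\varepsilon)\mathrm{OPT}$. It is also at most $\mathrm{OPT}$, since $k\le B$ makes $H_0$ feasible.

Let $H=H_0\cup\{g_{\max}\}$. Set $\tilde c_i=c_i$ on $H_0$, and $\tilde c_{g_{\max}}=\max_{i\in H_0}c_i$. Then $\sum_{i\in H}\tilde c_i\le2\,\mathrm{OPT}$. Omitting any one term leaves at least $(1-3\varepsilon)\mathrm{OPT}$.

Call $i\in H$ *missed* if it is not the first item of $H$ to arrive, the algorithm has collected less than $\mathrm{OPT}$ before $t_i$, and $i$ is rejected. In every outcome, the algorithm's value is at least
$$(1-3\varepsilon)\mathrm{OPT}-\sum_{i\text{ missed}}\tilde c_i.$$

Fix $i\in H$ and condition on all other arrival times. Let $s$ be the first arrival time in $H\setminus\{i\}$. The event $s<1/N$ has probability at most $k/N\le\varepsilon$, so suppose $s\ge1/N$.

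Consider the execution without $i$, stopped just before the pick that brings its value to $\mathrm{OPT}$ or more. It agrees with the real execution before $t_i$. It is calibrated from the first checkpoint after $s$, and its calibrated part consists of at most two runs. If $i$ would be rejected at a time $t$ in this part, then
$$\sum_{J\text{ touched by }i}\min\{p_J(t),\tilde c_i\}\ge\tilde c_i.$$
Apply Lemma 2.4 with $v=\tilde c_i$, using $\sqrt{vR}\le v+R$ and the fact that the total revenue is less than $\mathrm{OPT}$. The integral of the left side over real time is $O(\mathrm{OPT}+\Delta h\tilde c_i)/T$.

The time $t_i$ is uniform, and it falls between $s$ and calibration with probability at most $\varepsilon$. By (2), we conclude that
$$\tilde c_i\Pr[i\text{ is missed}]=O(\varepsilon\tilde c_i+\mathrm{OPT}/B).$$
Summing over the at most $k+1$ items of $H$ gives $O(\varepsilon)\mathrm{OPT}$. ∎

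## 3 Lower Bounds for Sparse Byzantine Packing

The parameters of §2 are no longer in use. Given $q\in(0,1)$ and $0<\gamma\le\beta\le\frac1{10}$, let $\delta=\frac12\min\{q,1-q\}$ and
$$m=\Big\lceil\frac B{\beta^2(1-q)}\Big\rceil,\quad K=\Big\lceil\frac{e^{(2qm+1)/\beta}}\delta\Big\rceil,\quad L=\Big\lceil\frac K\gamma\Big\rceil,\quad W=\Big\lceil\frac{\Delta^2m}{\gamma^2}\Big\rceil.$$

**Theorem 3.1.** *There is a distribution over instances with $0/1$ columns of sparsity $\Delta$ and at most $W^{L+2}$ rows on which every feasible algorithm satisfies*
$$\mathbb E[\mathrm{Alg}]\le\frac{(1-q)^\Delta+22\beta\Delta q+2\gamma}{1-3\gamma}\;\mathbb E[\mathrm{OPT}].$$

### 3.1 Hiding a Level in a Single Row

Divide time into $m$ equal *slots*. A *track* draws a secret $X$ uniformly from $[K]$ and builds a transcript. The *posterior* is the law of $X$ given the transcript so far.

> **A track, in each slot:**
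>
> 1. While some $x$ has posterior mass above $\delta$, take the least such $x$ and record whether $X=x$. If so, the track *stops* permanently.
> 2. Let $I$ be the shortest prefix of $[K]$ with posterior mass at least $q$. The slot is *covered* if $X\in I$.
> 3. If $X\notin I$, then with probability $\frac12$ the track *fires* at a point $y$ drawn from the posterior conditioned on $I$. Record whether it fired, and where.

A track fires only at points $y<X$. By step 1, the mass $q'$ of $I$ is at most $q+\delta$, so
$$q\le q'\le\tfrac32q,\qquad1-q'\ge\tfrac12(1-q).\tag{7}$$

**Lemma 3.2.** *Each slot is covered with probability at least $q(1-\beta)$.*

*Proof.* By (7), it suffices to show that the track stops with probability at most $\beta$. Let $Z$ be the sum of all increases in the natural logarithm of the posterior mass of $X$, before any stop. We use the inequality $(1-w)\ln\frac1{1-w}\le w$.

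A test in step 1 of a point with mass $w$ stops the track with probability $w$. Otherwise it adds $\ln\frac1{1-w}$ to $Z$. So these tests contribute at most $\Pr[\text{stop}]\le1$ to $\mathbb EZ$.

In step 3, the mass of $X$ at most doubles if $X\in I$. It grows by the factor $1/(1-q')$ if the track fires, and it falls otherwise. The expected contribution is at most $q'\ln2+q'/2\le2q$.

Thus $\mathbb EZ\le2qm+1$. Stopping requires $Z>\ln(K\delta)\ge(2qm+1)/\beta$, and Markov's inequality finishes the proof. ∎

### 3.2 The Instance

There are $\Delta$ groups of $D=W^{L+1}$ rows each. Every row $j$ independently gets a *level* $\theta_j$. It equals $\ell\in[L]$ with probability $W^{-\ell}$, and is 0 otherwise.

The row also gets an independent track, with secret $X_j$. Its *offset* is $o_j=\theta_j-X_j$. If the track fires at $y$ and $\ell=o_j+y\ge1$, we say that row $j$ *fires at level $\ell$*. Note that then $\ell<\theta_j$.

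A *tuple* consists of one row from each group. An item of level $\ell$ on a tuple has value $W^\ell$, and its column is the indicator vector of the tuple. Write $n_\ell=DW^{-\ell}\ge W$. Given the levels and tracks, create items independently as follows.

- **Green items.** Each tuple whose rows all have level $\ell\ge1$ gets a Poisson number of green items of level $\ell$, with mean $(\gamma/\Delta)\,n_\ell^{1-\Delta}$.
- **Red items.** Suppose row $j$ fires at level $\ell$ in some slot. Each tuple through $j$ whose other rows have level $\ell$ gets a Poisson number of red items of level $\ell$, with mean $\beta\,n_\ell^{1-\Delta}$. They arrive at independent uniform times in that slot. We say that $j$ *owns* them.

The red items are chosen without knowing the green arrival times, so this is a distribution over valid instances. Given the levels and tracks, the items and their times form a Poisson process. We can therefore compute expected sums over items by inserting one extra item (Lemma A.1).

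### 3.3 Analysis

The green items of each level have expected total value $\gamma D/\Delta$. Their overall expected value is thus $\Gamma:=\gamma DL/\Delta$. Each firing creates $\beta\le1$ red items in expectation, so
$$\mathbb E[\text{total red value}]\le\Delta D\sum_{\theta=1}^LW^{-\theta}\,m\,W^{\theta-1}=\frac{\Delta DLm}W\le\gamma\Gamma.\tag{8}$$

**Lemma 3.3 (Few Collisions).** *Condition on the level $\theta\ge1$ and the track of row $j$, and on the other rows of some tuple through $j$ having level $\ell\in[1,\theta]$. In expectation, row $j$ is used by at most $2\gamma/\Delta$ green items, and by at most $\gamma$ red items that it does not own. A firing of $j$ at level $\ell$ creates at most $2\beta$ red items in expectation.*

*Proof.* For any level $r$, each other group independently has at most $n_r+1$ rows of level $r$ in expectation. Also $(1+1/n_r)^{\Delta}\le2$. This gives the first and last bounds.

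Only rows of level above $\theta$ fire at level $\theta$. So each other group has at most $2mn_\theta/W$ such firings in expectation. Each creates at most $2/n_\theta$ red items on $j$ in expectation. The total is at most $4\Delta m/W\le\gamma$. ∎

By this lemma, an inserted green item shares a row with another green item with probability at most $2\gamma$. The green items that share no row form a feasible set. Deleting $g_{\max}$ costs at most $W^L\le\gamma\Gamma$. Hence
$$\mathbb E[\mathrm{OPT}]\ge(1-3\gamma)\Gamma.\tag{9}$$

Say that row $j$ *hides* a green item if the item uses $j$, has level at most $L-K$, and arrives in a slot covered by the track of $j$.

**Lemma 3.4 (Hidden Items Are Rarely Picked).** *For each row $j$, the picked green items hidden by $j$ have expected value at most $21\beta q\,\Gamma/D$.*

*Proof.* A *situation* is a quadruple $(s,\tau,o,x)$ with the following entries:

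- a slot $s$;
- a transcript $\tau$, through step 1 of slot $s$, of a track that has not stopped;
- an integer $o$ and a point $x$ in the prefix $I$ determined by $\tau$, such that $\ell:=o+x$ lies in $[1,L-K]$.

Give the situation the mass $\omega=\Pr[\tau]\,\mu_\tau(x)$, where $\mu_\tau$ is the posterior. By (7), $\sum\omega\le\frac32qmL$.

For each situation, consider the following experiment. Choose a uniformly random tuple through $j$, and give its other rows level $\ell$. Generate the remaining levels and tracks of rows other than $j$, and all items not using $j$, as usual. On row $j$, create only the red items from the firings recorded in $\tau$, using offset $o$. Insert one item of level $\ell$ on the tuple, at a uniform time in slot $s$. Let $\alpha$ be the probability that the algorithm picks it. The experiment does not refer to $\theta_j$.

Now take the true instance, conditioned on $\tau$, on $o_j=o$, on the other rows of the random tuple having level $\ell$, and on one of these two events:

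- (G) $X_j=x$, so that $\theta_j=\ell$;
- (R) $X_j=x'$ for a given $x'\notin I$, and the track fires at $x$ in slot $s$.

Insert the same item. Up to the end of slot $s$, the input differs from the experiment only by the items counted in Lemma 3.3. Their expected number is at most $3\gamma+2\beta\le5\beta$. Under either event, the inserted item is therefore picked with probability within $5\beta$ of $\alpha$.

**Green items.** The event $\{\tau,\ o_j=o,\ X_j=x\}$ has probability $W^{-\ell}\omega$. Given this event, the expected number of green items on $j$ in slot $s$ is $\gamma/(\Delta m)$, and each has value $W^\ell$. By Lemma A.1 and case (G), the value that we must bound is at most
$$\frac\gamma{\Delta m}\sum\omega\,(\alpha+5\beta).\tag{10}$$

**Red items.** Feasibility on row $j$ implies
$$\sum_{\theta=1}^L\mathbb E[\text{number of picked items owned by }j\mid\theta_j=\theta]\le LB.$$
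Fix a situation and $x'\in[K]\setminus I$. Then $\theta=o+x'$ lies in $(\ell,L]$. Given $\theta_j=\theta$, the transcript $\tau$ and the event (R) occur with probability
$$\Pr[\tau]\,\mu_\tau(x')\cdot\frac{\mu_\tau(x)}{2q'},\qquad\text{where }q'=\mu_\tau(I).$$
This firing creates $\beta$ red items in expectation. Distinct pairs of a situation and a point $x'$ describe distinct terms of the sum above. Summing over them, and using Lemma A.1, case (R) and (7), we get
$$LB\ge\sum\omega\,\frac{1-q'}{2q'}\,\beta\,(\alpha-5\beta)^+\ge\frac{\beta(1-q)}{6q}\sum\omega\,(\alpha-5\beta)^+.$$
By the choice of $m$, this gives $\sum\omega(\alpha-5\beta)^+\le6\beta qmL$. Hence $\sum\omega(\alpha+5\beta)\le21\beta qmL$. Substituting in (10) proves the lemma. ∎

*Proof of Theorem 3.1.* The tracks are independent of each other, of the levels, and of the green items. By Lemma 3.2, the green items that arrive in a slot covered by none of their rows have expected value at most
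$$(1-q+q\beta)^\Delta\,\Gamma\le\big((1-q)^\Delta+\beta\Delta q\big)\Gamma.$$
Green items of level above $L-K$ have expected value at most $\gamma\Gamma$. By (8), so do the red items. Every other item is hidden by some row. Lemma 3.4, summed over the $\Delta D$ rows, bounds the value picked from these items by $21\beta\Delta q\,\Gamma$. Add these bounds and compare with (9). ∎

Knowing $n$ does not help the algorithm. We can announce a large $n$ and pad the instance with worthless red items at time 1. The outcomes with more than $n$ items contribute a vanishing amount to $\mathbb E[\mathrm{OPT}]$ as $n\to\infty$.

*Proof of Theorem 1.2.* For part 1, take $q=5\varepsilon/\Delta$, $\beta=\frac1{100}$ and $\gamma=\varepsilon/10$. Since $\Delta q\le\frac12$, we have $(1-q)^\Delta\le1-\frac34\Delta q$. The ratio in Theorem 3.1 is then at most $(1-2.45\varepsilon)/(1-0.3\varepsilon)\le1-2\varepsilon$.

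Here $m=O(B)$. So, for an absolute constant $C_1$, the logarithm of the number of rows is at most
$$C_1\,\frac\Delta{\varepsilon^2}\;2^{C_1\varepsilon B/\Delta}\,\log\frac{2\Delta B}\varepsilon.\tag{11}$$
Let $M=c\varepsilon^2\log d/(\Delta\log\log d)$, and suppose that $1\le B<(c\Delta/\varepsilon)\log M$. Then $M>1$, so $\Delta/\varepsilon^2\le\log d$ and $\log(2\Delta B/\varepsilon)=O(\log\log d)$. For small $c$ we also have $2^{C_1\varepsilon B/\Delta}\le M$. Thus (11) is $O(c\log d)$, which is at most $\log d$ for small $c$. The construction fits in $d$ rows, so no $(1-\varepsilon)$-competitive algorithm exists.

For part 2, choose $q$ with $(1-q)^\Delta=\rho/4$. Then $\frac34\le\Delta q\le\ln(4/\rho)$ and $1-q\ge\rho/4$. With $\beta=\gamma=\rho/(100\ln(4/\rho))$, the ratio in Theorem 3.1 is less than $\rho$. The bound (11) holds with $\varepsilon=1$ and $C_1$ depending on $\rho$, and the same calculation applies. ∎

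*Proof of Corollary 1.3.* The upper bounds follow from Theorem 1.1.

For part 1, Lemma A.2 shows that a budget of $\Omega(1/\varepsilon^2)$ is needed, since there $\mathrm{OPT}\le B$ and deleting $g_{\max}$ costs at most 1. This already matches the upper bound if $d$ is bounded or $\varepsilon\le(\log d)^{-1/4}$. Otherwise, Theorem 1.2(1) with $\Delta=1$ gives $\Omega(\log\log d/\varepsilon)$.

Part 2 follows from Theorem 1.2(2), because $\frac{\log d}{\Delta\log\log d}\ge\sqrt{\frac{\log d}\Delta}$ in the stated range. ∎

## Appendix

## A Useful Prior Results

**Lemma A.1 (Mecke's Equation; [LP17, Theorem 4.1]).** *For a Poisson process $\Pi$ with finite intensity measure $\nu$, and any measurable $f\ge0$,*
$$\mathbb E\sum_{z\in\Pi}f(z,\Pi)=\int\mathbb E f(z,\Pi\cup\{z\})\,\nu(dz).$$

We use the following additive form of the lower bound of [Kle05].

**Lemma A.2 ([MMSWW26]).** *Every algorithm that picks at most $B$ of a randomly ordered sequence of values in $[0,1]$ has, on some instance, expected value $\Omega(\sqrt B)$ below the sum of the $B$ largest values.*

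## B Missing Proofs from Section 2

*Proof of Lemma 2.3.* The procedure is as follows.

> **Algorithm 3: Guard.**
>
> 1. Choose an integer $r\ge1$ with probability $2^{-r}$, and then $z$ uniformly from $\{-8,\dots,6r\}$.
> 2. Let $X$ be the LP optimum of the items arriving in $[2^{-r-1},2^{-r})$. Set $\pi=2^zX/(dB)$.
> 3. From time $2^{-r}$ on, pick each item with $c_i\ge\pi\|a_i\|_\infty$. Stop once the picked items have $\sum_i\|a_i\|_\infty\ge1$.

It uses at most 2 units of any row.

Let $F_r=\mathrm{OPT}+\mathrm{OPT}(\{g_{\max}\}\cup\mathcal R_{\ge2^{-r}})$. If the instance is not tame, then $F_r>2^{5r}\mathrm{OPT}$ holds for $r=\log N$. The instance is finite, so there is a largest $r$ with this property. Fix that $r$. Then $2^r\ge N$ and $F_{r+1}\le2^{5r+5}\mathrm{OPT}$.

Consider the following independent events.

- The procedure chooses this $r$. This has probability $2^{-r}$.
- The item $g_{\max}$ arrives after time $\frac12$. This has probability $\frac12$.
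- The other green items put weight at least $2^{-r-2}\mathrm{OPT}$ in $[2^{-r-1},2^{-r})$. By (3), this has probability at least $2^{-r-2}$.

When all three occur, $2^{-r-2}\mathrm{OPT}\le X\le F_{r+1}\le2^{5r+5}\mathrm{OPT}$. So one of the at most $15r$ choices of $z$ gives
$$2^{5r-3}\,\mathrm{OPT}\le\pi dB\le2^{5r-2}\,\mathrm{OPT}.$$

The items arriving from time $2^{-r}$ on have LP optimum at least $F_r-\mathrm{OPT}\ge2\pi dB$. Every feasible $x$ satisfies $\sum_i\|a_i\|_\infty x_i\le dB$. The items below the threshold therefore contribute at most $\pi dB$ to this optimum, and the items that meet it have total value at least $\pi dB\ge\pi$.

The procedure either picks all of these items or picks total size at least 1. In both cases it earns at least $\pi$. Its expected value is thus at least
$$2^{-r}\cdot\frac12\cdot2^{-r-2}\cdot\frac1{15r}\cdot\frac{2^{5r-3}\,\mathrm{OPT}}{dB}\ \ge\ \frac{N^2}{960\,dB}\,\mathrm{OPT}\ \ge\ \mathrm{OPT}.\qquad∎$$
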